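# A SHORT PROOF OF THE EXISTENCE OF UNBOUNDED CRITICAL POINTS FOR LOWER SEMICONTINUOUS FUNCTIONALS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof, without nonsmooth critical point theory, of the existence and multiplicity theorems of Pellacci and Squassina. We obtain their statements unchanged if $N\ge6$, if $p\le 3$, or if $N\ge4$ and the integrand is quadratic in the gradient. In the remaining cases we need an additional condition. An example shows that the boundedness statement on which the original proof rests is false without some such condition.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be open and bounded, and put $2^*=2N/(N-2)$. We look for critical points in $H^1_0(\Omega)$ of
$$f(u)=\int_\Omega j(x,u,\nabla u)-\int_\Omega G(x,u).$$
Here $G(x,s)=\int_0^sg(x,t)\,dt$ for a Carathéodory function $g$, while $j$ is measurable in $x$ and $C^1$ in $(s,\xi)$. Following Pellacci and Squassina [10], we assume that for a.e. $x$ and all $(s,\xi)$
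$$\xi\mapsto j(x,s,\xi)\ \text{ is strictly convex},\tag{1.1}$$
$$\alpha_0|\xi|^2\le j(x,s,\xi)\le\alpha(|s|)|\xi|^2,\tag{1.2}$$
$$|j_s(x,s,\xi)|\le\beta(|s|)|\xi|^2,\tag{1.3}$$
$$s\,j_s(x,s,\xi)\ge0\quad\text{if }|s|\ge R,\tag{1.4}$$
where $\alpha_0,R>0$ and $\alpha,\beta$ are positive, continuous and increasing. We also assume, for some $p>2$ and $\delta>0$, that
$$\lim_{s\to+\infty}\alpha(s)/s^{p-2}=0,\tag{1.5}$$
$$E:=pj-sj_s-j_\xi\cdot\xi\ge\delta|\xi|^2\quad\text{if }|s|\ge R.\tag{1.6}$$
Neither the coefficients nor the solutions need be bounded, so the test functions depend on the solution. Set
$$W_u=\{v\in H^1_0(\Omega):\ j_\xi(x,u,\nabla u)\cdot\nabla v\in L^1(\Omega),\ \ j_s(x,u,\nabla u)v\in L^1(\Omega)\}.$$

**Definition 1.1** ([10]). *Given $w\in H^{-1}(\Omega)$, we call $u\in H_0^1(\Omega)$ a generalized solution of $-\operatorname{div}j_\xi+j_s=w$ if $u\in W_u$ and*
$$\int_\Omega j_\xi(x,u,\nabla u)\cdot\nabla v+\int_\Omega j_s(x,u,\nabla u)v=\langle w,v\rangle\qquad\forall v\in W_u.$$

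We say that **(H)** holds if at least one of the following is true:

- (a) $\int_1^\infty ds/\alpha(s)=+\infty$;
- (b) $j$ is positively $2$-homogeneous in $\xi$ and $p\le4$;
- (c) $j=a(s)|\xi|^2$;
- (d) (1.6) holds with $\delta j$ in place of $\delta|\xi|^2$;
- (e) the inequality in (1.6) holds for every $s$.

By (1.5), (a) is automatic when $p\le3$. We will always have $p<2^*$, so (H) is no restriction if $N\ge6$, or if $N\ge4$ and $j$ is quadratic in $\xi$. Case (d) contains the customary form of (1.6), whose right-hand side is $\delta j_\xi\cdot\xi$ (see [7, 11]). It also applies whenever (1.6) holds with some exponent smaller than $p$.

For the two model nonlinearities of [10] the result reads as follows.

**Theorem 1.2.** *Assume (1.1)–(1.6) with $p<2^*$, and (H). If*
$$g=d(x)\arctan s+|s|^{p-2}s,\qquad 0<d\in L^{2N/(N+2)}(\Omega),$$
*then $-\operatorname{div}j_\xi+j_s=g(x,u)$ has generalized solutions $u_h$ with $f(u_h)\to+\infty$. If*
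$$g=d(x)\arctan (s^2)+|s|^{p-2}s,\qquad 0<d\in L^{N/2}(\Omega),$$
*it has a nontrivial generalized solution.*

Condition (H) does not appear in [10], and to this extent **our theorems fall short of the statements printed there**. We use it only to bound Cerami sequences in $H_0^1(\Omega)$. The corresponding step, [10, Proposition 6.7], is justified by a reference to [13, Lemma 4.3], which concerns bounded $\alpha$ and $\beta$. We show in Section 7 that this proposition is false as stated, even under all the hypotheses of the main theorems of [10]. The original proof therefore needs an additional assumption too. We do not know whether the conclusions hold without one.

The proof in [10] extends the methods of [8, 13]. It uses the weak slope on the epigraph of $f$, minimax theorems for lower semicontinuous functionals, results of Brezis–Browder type, and a theorem on pointwise convergence of gradients. None of these is needed here. We restrict $f$ to $X=H^1_0(\Omega)\cap L^\infty(\Omega)$, where it is $C^1$, and use an ordinary pseudo-gradient flow. Three test functions then give compactness and the equation.

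Bounded directions were used by Arcoya and Boccardo [2]. Cerami sequences in $X$, and linking with respect to the $H^1_0$ norm, come from Candela and Palmieri [6] (see also [7]). Those works prove that the limit belongs to $X$, which cannot be expected with our data. Our observation is that the limit may be allowed to leave $X$: equi-integrability of the energy densities suffices to make it a generalized solution at the right level. The exponential test function in Section 5 is of the kind used in [4, 5], and the pointwise monotonicity argument goes back to [9].

Section 2 states the general theorems. Section 3 contains the deformation lemma, Section 4 the basic properties of $f$, and Section 5 the compactness theorem. The proofs are completed in Section 6. Section 7, which is not needed for them, contains the example.

## 2. General setting and main results

We write $\|u\|=\|\nabla u\|_2$ and $\|u\|_X=\|u\|+\|u\|_\infty$. For $\Lambda\in H^{-1}(\Omega)$ we consider
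$$-\operatorname{div}j_\xi(x,u,\nabla u)+j_s(x,u,\nabla u)=g(x,u)+\Lambda,\qquad u\in H^1_0(\Omega).\tag{$P_\Lambda$}$$
Solutions are always understood as in Definition 1.1. The associated functional is $f=J-K$, where
$$J(u)=\int_\Omega j(x,u,\nabla u),\qquad K(u)=\int_\Omega G(x,u)+\langle\Lambda,u\rangle .$$

The hypotheses on $g$ are those of [10]. For each $\varepsilon>0$ there is $a_\varepsilon\in L^{2N/(N+2)}(\Omega)$ with
$$|g(x,s)|\le a_\varepsilon(x)+\varepsilon|s|^{2^*-1}.\tag{2.1}$$
Furthermore,
$$pG(x,s)\le g(x,s)s+a_0(x)+b_0(x)|s|,\tag{2.2}$$
$$G(x,s)\ge\kappa(x)|s|^p-\bar a(x)-\bar b(x)|s|,\tag{2.3}$$
where $a_0,\bar a\in L^1(\Omega)$, $b_0,\bar b\in L^{2N/(N+2)}(\Omega)$, $\kappa\in L^\infty(\Omega)$ and $\kappa>0$ a.e. Note that (2.1) and (2.3) force $p<2^*$.

The next two results are Theorems 2.1 and 2.3 of [10], under (H).

**Theorem 2.1.** *Assume (1.1)–(1.6), (2.1)–(2.3) and (H). Suppose that $j(x,-s,-\xi)=j(x,s,\xi)$ and $g(x,-s)=-g(x,s)$. Then $(P_0)$ has generalized solutions $u_h$ with $f(u_h)\to+\infty$.*

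In the nonsymmetric case we require
$$|g(x,s)|\le a_1(x)|s|+b|s|^{\sigma-1},\qquad\lim_{s\to0}\frac{g(x,s)}s=0\quad\text{for a.e. }x,\tag{2.4}$$
with $a_1\in L^{N/2}(\Omega)$, $b>0$ and $2<\sigma<2^*$. By Young's inequality, (2.4) implies (2.1).

**Theorem 2.2.** *Assume (1.1)–(1.6), (2.2)–(2.4) and (H). If $\|\Lambda\|_{H^{-1}}$ is small enough, then $(P_\Lambda)$ has generalized solutions $u_1,u_2$ with $f(u_1)\le0<f(u_2)$. In particular, $(P_0)$ has a nontrivial generalized solution.*

## 3. An abstract deformation result

In this section $X$ is any Banach space and $f\in C^1(X)$. A *Cerami sequence at level $c$* is a sequence with
$$f(u_n)\to c,\qquad(1+\|u_n\|_X)\|f'(u_n)\|_{X'}\to0.$$
The following lemma is classical (compare [3]).

**Lemma 3.1.** *Suppose that there is no Cerami sequence at any level in $[c_1,c_2]$. For every small $\varepsilon>0$ there is a continuous flow $\eta_t$ on $X$, odd if $f$ is even, along which $f$ does not increase, and such that*
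$$f(u)\le c_1-2\varepsilon\ \Longrightarrow\ \eta_t(u)=u,\qquad f(u)\le c_2+\varepsilon\ \Longrightarrow\ f(\eta_1(u))<c_1.$$

*Proof.* For small $\varepsilon$ we have $(1+\|u\|_X)\|f'(u)\|_{X'}\ge\varepsilon$ whenever $f(u)\in I=[c_1-2\varepsilon,c_2+2\varepsilon]$. By the pseudo-gradient lemma [12, Appendix A], there is a locally Lipschitz field $Y$ on $\{f'\ne0\}$, odd if $f$ is even, with
$$\|Y(u)\|_X\le2\|f'(u)\|_{X'},\qquad f'(u)Y(u)\ge\|f'(u)\|_{X'}^2.$$
Let $\chi:\mathbb R\to[0,1]$ be Lipschitz, equal to $1$ on $[c_1-\varepsilon,c_2+\varepsilon]$ and to $0$ outside $I$. Put $L=c_2-c_1+2\varepsilon$ and
$$Z=-4L\,\chi(f)\,Y/\|Y\|_X^2,$$
extended by zero. This field is locally Lipschitz. Since $\|Y\|_X\ge\|f'\|_{X'}$, it satisfies $\|Z(u)\|_X\le C(1+\|u\|_X)$, so its flow is global. The assertions follow from $f'(u)Z(u)\le-L\chi(f(u))$. □

## 4. The variational setting

From now on $X=H^1_0(\Omega)\cap L^\infty(\Omega)$. In Sections 4–6 we assume (1.1)–(1.6) and (2.1)–(2.3).

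By convexity, $j(x,s,\xi+\zeta)\ge j(x,s,\xi)+j_\xi(x,s,\xi)\cdot\zeta$. Taking first $\zeta=-\xi$, and then any $\zeta$ with $|\zeta|=|\xi|$, we obtain
$$\alpha_0|\xi|^2\le j\le j_\xi\cdot\xi,\qquad|j_\xi|\le4\alpha(|s|)|\xi|.\tag{4.1}$$
For $|s|\ge R$, (1.4) and (1.6) give $j_\xi\cdot\xi+|sj_s|\le pj$. For $|s|\le R$ we can use (1.3) and (4.1). Hence there is $M>0$ such that, for all $(s,\xi)$,
$$j_\xi\cdot\xi+(1+|s|)|j_s|\le Mj.\tag{4.2}$$

We will use three auxiliary functions. The first is $T_k(s)=\max\{-k,\min\{s,k\}\}$. The second is a $C^1$ cut-off $H:\mathbb R\to[0,1]$ with $H=1$ on $[-1,1]$, $H=0$ outside $[-2,2]$ and $|H'|\le2$. The third is $\varphi(s)=\sinh((2M+1)s)$, which satisfies
$$\varphi'-M|\varphi|\ge M+1.\tag{4.3}$$

**Proposition 4.1.** *The functional $f$ is $C^1$ on $X$, and*
$$J'(u)v=\int_\Omega j_\xi(x,u,\nabla u)\cdot\nabla v+\int_\Omega j_s(x,u,\nabla u)v.$$
*If $u_n\rightharpoonup u$ in $H^1_0(\Omega)$, then $K(u_n)\to K(u)$ and $K'(u_n)\to K'(u)$ in $H^{-1}(\Omega)$. On each finite dimensional subspace of $X$, $f(u)\to-\infty$ as $\|u\|\to\infty$.*

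*Proof.* The directional derivatives are computed by dominated convergence. By (1.3) and (4.1), the maps $u\mapsto j_\xi(x,u,\nabla u)$ and $u\mapsto j_s(x,u,\nabla u)$ are continuous from $X$ to $L^2$ and $L^1$ respectively. Thus $J\in C^1(X)$.

If $u_n\rightharpoonup u$, then $u_n\to u$ in measure. By (2.1), the sequences $G(x,u_n)$ and $|g(x,u_n)|^{2N/(N+2)}$ are equi-integrable. Vitali's theorem gives the assertions on $K$, and in particular $K\in C^1$.

On a finite dimensional subspace of $X$, the norms $\|u\|$, $\|u\|_\infty$ and $(\int\kappa|u|^p)^{1/p}$ are equivalent. There we have, with $c>0$,
$$f(u)\le\alpha(C\|u\|)\|u\|^2-c\|u\|^p+C(1+\|u\|),$$
and (1.5) gives the last assertion. □

## 5. A compactness result for $J$

**Theorem 5.1.** *Let $u_n\in X$ with $\sup_nJ(u_n)<\infty$ and $u_n\rightharpoonup u$ in $H^1_0(\Omega)$. Let $w_n\to w$ in $H^{-1}(\Omega)$, and suppose that*
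$$(1+\|u_n\|_X)\|J'(u_n)-w_n\|_{X'}\to0.$$
*Then, along a subsequence, $u_n\to u$ in $H^1_0(\Omega)$ and $J(u_n)\to J(u)$. Moreover, $u$ is a generalized solution of $-\operatorname{div}j_\xi+j_s=w$.*

*Proof.* We may assume that $u_n\to u$ a.e. Put
$$A_n=j_\xi(x,u_n,\nabla u_n),\qquad B_n=j_s(x,u_n,\nabla u_n),\qquad e_n=A_n\cdot\nabla u_n\ge0,$$
and define $A,B,e$ in the same way from $u$. By (4.2), $e_n$ is bounded in $L^1$. The hypothesis gives
$$\int_\Omega (A_n\cdot\nabla v_n+B_nv_n)\to\langle w,v\rangle\tag{5.1}$$
whenever $v_n\rightharpoonup v$ in $H^1_0(\Omega)$ and $\|v_n\|_\infty\le C(1+\|u_n\|_\infty)$.

*Step 1. Large values.* For $k\ge R$, take $v_n=u_n-T_k(u_n)$ in (5.1). Since $B_nv_n\ge0$,
$$\limsup_n\int_{\{|u_n|>k\}}e_n\le\langle w,u-T_k(u)\rangle.\tag{5.2}$$
The right-hand side tends to $0$ as $k\to\infty$.

*Step 2. Bounded values.* Fix $k\ge R$ and put
$$\Omega_n=\{|u_n|\le k\},\qquad z_n=T_k(u_n)-T_k(u),\qquad\bar A_n=j_\xi(x,T_k(u_n),\nabla T_k(u)).$$
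By convexity, $D_n=\mathbf 1_{\Omega_n}(A_n-\bar A_n)\cdot\nabla z_n$ is nonnegative. We claim that $D_n\to0$ in $L^1$.

For $m\ge k$, the functions $v_n=\varphi(z_n)H(u_n/m)$ are bounded in $X$ and tend weakly to $0$ in $H^1_0(\Omega)$. Outside $\Omega_n$ we have $z_nu_n\ge0$, hence $B_nv_n\ge0$, and also $\nabla z_n=-\nabla T_k(u)$. Since $H(u_n/m)A_n$ is bounded in $L^2$,
$$\int_{\Omega\setminus\Omega_n}(A_n\cdot\nabla v_n+B_nv_n)\ge-C_{k,m}\|\nabla T_k(u)\|_{L^2(\Omega\setminus\Omega_n)}-\frac{2\varphi(2k)}m\|e_n\|_1 .$$
The first term on the right tends to $0$, because $\nabla T_k(u)=0$ a.e. on $\{|u|\ge k\}$. Letting $n\to\infty$ in (5.1), and then $m\to\infty$, we get
$$\limsup_n\int_{\Omega_n}\big(\varphi'(z_n)A_n\cdot\nabla z_n+B_n\varphi(z_n)\big)\le0.\tag{5.3}$$

On $\Omega_n$ we have $|B_n|\le Me_n=MA_n\cdot(\nabla z_n+\nabla T_k(u))$. Set $\mu_n=\varphi'(z_n)-M|\varphi(z_n)|\ge1$. The integrand in (5.3) is then at least
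$$D_n+\mu_n\bar A_n\cdot\nabla z_n-M|\varphi(z_n)|A_n\cdot\nabla T_k(u).$$
The fields $\mathbf 1_{\Omega_n}\mu_n\bar A_n$ and $|\varphi(z_n)|\nabla T_k(u)$ converge a.e. and are dominated by $C_k|\nabla T_k(u)|$. So they converge in $L^2$, the latter to $0$. Moreover, $\nabla z_n\rightharpoonup0$ and $\mathbf 1_{\Omega_n}A_n$ is bounded in $L^2$. Hence the integrals over $\Omega_n$ of the last two terms tend to $0$, which proves the claim.

*Step 3. Strong convergence.* Pass to a subsequence along which $D_n\to0$ a.e. for every integer $k\ge R$. Then $\nabla u_n\to\nabla u$ a.e. To see this, fix $x$ outside a null set and $k>|u(x)|$. Suppose that, along a subsequence, $\nabla u_n(x)-\nabla u(x)=r_n\zeta_n$ with $r_n\ge r>0$, $|\zeta_n|=1$ and $\zeta_n\to\zeta$. For large $n$, monotonicity of $j_\xi$ gives
$$D_n(x)\ge r\,\big[j_\xi(x,u_n,\nabla u+r\zeta_n)-j_\xi(x,u_n,\nabla u)\big]\cdot\zeta_n.$$
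By (1.1) the right-hand side has a positive limit, a contradiction.

On $\Omega_n$, (4.1) gives $e_n\le D_n+8\alpha(k)|\nabla u_n||\nabla u|$. Since $\alpha_0|\nabla u_n|^2\le e_n$, it follows that
$$\mathbf 1_{\Omega_n}e_n\le2D_n+C_k|\nabla u|^2.$$
Together with (5.2), this shows that $\{e_n\}$ is equi-integrable. By (4.1) and (4.2), the functions
$$|\nabla u_n|^2,\qquad j(x,u_n,\nabla u_n),\qquad e_n,\qquad B_n,\qquad B_nu_n$$
are bounded in absolute value by $Ce_n$. By Vitali's theorem they all converge in $L^1$ to their pointwise limits. Thus $u_n\to u$ in $H^1_0(\Omega)$, $J(u_n)\to J(u)$, and $u\in W_u$.

*Step 4. The equation.* Let $v\in W_u$ and take $v_n=T_k(v)H(u_n/k)$ in (5.1). By Step 3 and (4.1), $H(u_n/k)A_n\to H(u/k)A$ in $L^2$. Therefore
$$\int_\Omega H\Big(\frac uk\Big)\big(A\cdot\nabla T_k(v)+B\,T_k(v)\big)+\int_\Omega H'\Big(\frac uk\Big)\frac{T_k(v)}k\,e=\Big\langle w,T_k(v)H\Big(\frac uk\Big)\Big\rangle.$$
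Now let $k\to\infty$. The first integrand is dominated by $|A\cdot\nabla v|+|Bv|\in L^1$. The second integral is at most $2\int_{\{|u|>k\}}e$ in absolute value, so it tends to $0$. Finally, $T_k(v)H(u/k)\rightharpoonup v$, since these functions converge a.e. and their gradients are bounded by $|\nabla v|+2|\nabla u|$. We obtain $\int_\Omega (A\cdot\nabla v+Bv)=\langle w,v\rangle$. □

## 6. Proofs of Theorems 2.1 and 2.2

Condition (H) enters only through the next lemma.

**Lemma 6.1.** *Assume (H). There are $\delta_0>0$ and a compactly supported, Lipschitz, piecewise $C^1$ function $\psi$ with $\psi(0)=0$ such that, wherever $\psi'(s)$ exists,*
$$E+\psi'(s)\,j_\xi\cdot\xi+\psi(s)\,j_s\ge\delta_0|\xi|^2.\tag{6.1}$$

*Proof.* In case (e), take $\psi=0$. Otherwise it suffices to construct $\psi$ for $s\ge0$, since $j(x,-s,-\xi)$ satisfies the same hypotheses as $j$. There are $\nu\ge0$ and a continuous $\omega>0$ such that
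$$(1+\nu)j_\xi\cdot\xi\le pj\quad\text{and}\quad E\ge\omega(s)j\quad\text{for }s\ge R,\qquad\int_R^\infty s^\nu\omega(s)\,ds=+\infty.$$
Indeed, take $(\nu,\omega)=(0,\delta/\alpha)$ in case (a), $(p/2-1,\delta/\alpha)$ in case (b), using (1.5), and $(0,\delta)$ in case (d). In case (c), take $\nu=0$ and $\omega=p-2-sa'/a$. Then $\omega/s$ is the derivative of $\log(s^{p-2}/a)$, which tends to $+\infty$.

On $[0,R]$ let $\psi=\varphi$. Since $E\ge-Mj$, (4.1)–(4.3) show that the left side of (6.1) is at least $j$. Keep $\psi$ constant from $R$ to $\max\{R,3\varphi(R)\}$; there the left side is at least $E$. From that point on, let
$$(s^\nu\psi)'=-s^\nu\omega/(3p)$$
until $\psi$ vanishes, which happens at a finite $s$, and put $\psi=0$ afterwards. On the decreasing part we have $0\le\psi/s\le1/3$ and $sj_s-\nu j_\xi\cdot\xi\ge-E$. So the left side of (6.1) equals
$$E-\frac\omega{3p}\,j_\xi\cdot\xi+\frac\psi s\,(sj_s-\nu j_\xi\cdot\xi)\ge\frac E3.$$
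Thus $\delta_0=\min\{\alpha_0,\delta/3\}$ works. □

**Proposition 6.2.** *Assume (H). If $f$ has a Cerami sequence in $X$ at level $c$, then $(P_\Lambda)$ has a generalized solution $u$ with $f(u)=c$.*

*Proof.* Let $\{u_n\}$ be the sequence and put $v_n=u_n-\psi(u_n)$. Since $\|v_n\|_X\le C\|u_n\|_X$, we have $f'(u_n)v_n\to0$. Since $\psi$ has compact support, $g(x,u_n)\psi(u_n)$ is bounded in $L^1$. Hence (6.1) and (2.2) give
$$C\ge pf(u_n)-f'(u_n)v_n\ge\delta_0\|u_n\|^2-C(1+\|u_n\|).$$
So $u_n\rightharpoonup u$ along a subsequence, and $J(u_n)=f(u_n)+K(u_n)$ is bounded. By Proposition 4.1, $K(u_n)\to K(u)$ and Theorem 5.1 applies with $w_n=K'(u_n)$. □

Consequently, Lemma 3.1 applies to every interval $[c_1,c_2]$ that contains the energy of no solution. What remains is the geometry of Ambrosetti and Rabinowitz [1].

*Proof of Theorem 2.1.* Given $c_1>0$, we find a solution with $f\ge c_1$. Define $\rho>0$ by $\alpha_0\rho^2=c_1+1$. Let $\Pi_h$ be the orthogonal projection onto the span of the first $h$ vectors of an orthonormal basis of $H_0^1(\Omega)$. Any bounded sequence with $\Pi_hv_h=0$ tends weakly to $0$, so that $K(v_h)\to0$. Hence, for some $h$,
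$$\|v\|=\rho,\quad\Pi_hv=0\quad\Longrightarrow\quad f(v)\ge\alpha_0\rho^2-1=c_1.\tag{6.2}$$

Take a subspace $W\subset X$ of dimension $h+1$. Choose $r>\rho$ so that $f\le0$ on the boundary of $D=\{u\in W:\|u\|<r\}$, and let $c_2=\max\{c_1,\sup_Df\}$. Suppose that no solution has energy in $[c_1,c_2]$. Lemma 3.1, with $2\varepsilon<c_1$, gives an odd continuous map $\eta_1$ which is the identity on $\partial D$ and satisfies $f\circ\eta_1<c_1$ on $\overline D$.

The set $O=\{u\in D:\|\eta_1(u)\|<\rho\}$ is a bounded, open, symmetric neighbourhood of $0$ in $W$. Since $r>\rho$, we have $\|\eta_1(u)\|=\rho$ on $\partial O$. By the Borsuk–Ulam theorem, every odd continuous map from $\partial O$ to an $h$-dimensional space has a zero. Applied to $\Pi_h\circ\eta_1$, this contradicts (6.2). □

*Proof of Theorem 2.2.* Let $q(x,s)=s^{-2}(|G(x,s)|-b|s|^\sigma)^+$ and $q(x,0)=0$. By (2.4), $q$ is a Carathéodory function with $0\le q\le a_1$. By dominated convergence, $\|q(x,u)\|_{N/2}\to0$ as $\|u\|\to0$. Hence
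$$\int_\Omega|G(x,u)|\le\|q(x,u)\|_{N/2}\|u\|_{2^*}^2+b\|u\|_\sigma^\sigma=o(\|u\|^2).$$
So there are $\rho,\gamma>0$ such that, for all small $\Lambda$, we have $f\ge\gamma$ on $S=\{u\in X:\|u\|=\rho\}$.

Choose $v\in X$ with $\|v\|>\rho$ and $f(v)\le0$, and let $c_2=\max_{0\le t\le1}f(tv)\ge\gamma$. Suppose that no solution has energy in $[\gamma,c_2]$. Lemma 3.1, with $2\varepsilon<\gamma$, gives a path $t\mapsto\eta_1(tv)$ from $0$ to $v$ on which $f<\gamma$. This path must cross $S$, a contradiction. We thus obtain $u_2$ with $f(u_2)\ge\gamma$.

Next, let $c=\inf\{f(u):u\in X,\ \|u\|\le\rho\}\in(-\infty,0]$. If no solution has energy $c$, apply Lemma 3.1 with $c_1=c_2=c$ and $\varepsilon<\gamma$. Take $u\in X$ with $\|u\|\le\rho$ and $f(u)\le c+\varepsilon<\gamma$. Its trajectory cannot meet $S$. Hence $\|\eta_1(u)\|<\rho$ and $f(\eta_1(u))<c$, a contradiction. This gives $u_1$. □

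**Remark 6.3.** Theorem 1.2 follows. In both models the first term of $g$ is bounded by $\pi d/2\in L^{2N/(N+2)}(\Omega)$, which gives (2.1)–(2.3). The second model also satisfies (2.4).

## 7. An unbounded sequence of solutions at level zero

**Theorem 7.1.** *Let $N=3$ and $p=5$. There are $\Omega$, $j$ and $g$ satisfying all the hypotheses of Theorems 2.1 and 2.2 except (H), for which $(P_0)$ has solutions $u_n\in X$ with $f(u_n)=0$ and $\|u_n\|\to\infty$.*

These solutions form a concrete Palais–Smale sequence in the sense of [10, Definition 6.3], so they contradict [10, Proposition 6.7].

*Proof.* We take $j=\frac12a(x,s)|\xi|^2$ and $g=\kappa(x)|s|^3s$. We first work on one ball $\mathcal B$, with centre $x_0$ and radius $r$. The constants $C$ will not depend on $\mathcal B$ or on the parameters $t,\tau$ below.

*Step 1. The solution.* Let $m(s)=1+|s|^{11/4}$. For $\tau\in[3,5]$, choose a positive even $C^1$ function $\ell=\ell_\tau$, depending affinely on $\tau$, with
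$$\ell(s)=20s^{3/2}+s^{-5/4}\quad(s\ge1),\qquad\int_0^1\ell=\tau.$$
The function $\Phi(s)=\int_0^sm/\ell$ is comparable to $s$ on $[0,1]$ and to $s^{9/4}$ on $[1,\infty)$. Thus
$$s^4/\ell(s)\ge C^{-1}\min\{\Phi(s)^4,\Phi(s)^{10/9}\}\qquad(s\ge0).\tag{7.1}$$
Let $\phi$ solve $-\Delta\phi=(1-|y|^2)^4$ in the unit ball, with zero boundary values. Then $C^{-1}(1-|y|^2)\le\phi\le1$, so $0<-\Delta\phi\le C\phi^4$. For $t\ge1$, define on $\mathcal B$
$$V(x)=t\,\phi\Big(\frac{x-x_0}r\Big),\qquad U=\Phi^{-1}(V),\qquad\kappa=\frac{\ell(U)(-\Delta V)}{U^4}.$$
By (7.1), $0<\kappa\le Cr^{-2}t^{-1/9}$.

*Step 2. The coefficient.* Set
$$a(x,s)=m(s)\exp\int_{U(x)}^{|s|}\big(1-|\theta-U(x)|\big)^+\Big(\frac{2\ell'}\ell-\frac{m'}m\Big)(\theta)\,d\theta.$$
This function is even and $C^1$ in $s$, with $C^{-1}m\le a\le Cm$ and $|a_s|\le Cm$. For $s\ge1$, $a_s/a$ is a convex combination of the positive numbers $2\ell'/\ell$ and $m'/m$. Moreover,
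$$3-\frac{2s\ell'}\ell=\frac{11\,s^{-5/4}}{2\ell}\ge\frac14s^{-11/4},\qquad3-\frac{sm'}m\ge\frac14.$$
Hence $a_s\ge0$ and $3a-sa_s\ge C^{-1}$ for $s\ge1$. So (1.1)–(1.6) hold with $R=1$ and $\alpha=\beta=Cm$.

At $s=U(x)$ we have $a=m$ and $a_s=2m\ell'/\ell$. Therefore
$$-\operatorname{div}(a(x,U)\nabla U)+\tfrac12a_s(x,U)|\nabla U|^2=-\ell(U)\Delta V=\kappa U^4,$$
and $U\in C^2(\overline{\mathcal B})$ solves $(P_0)$ in $\mathcal B$.

*Step 3. The energy.* Let $Q(s)=\int_0^s(3\ell-2\theta\ell')\,d\theta$. This function is bounded on $[0,\infty)$, and
$$Q(+\infty)=(5\tau-42)+22=5(\tau-4).$$
Since $f'(U)U=0$,
$$5f(U)=\int_{\mathcal B}E(x,U,\nabla U)=\frac12\int_{\mathcal B}\nabla V\cdot\nabla Q(U)=\frac12\int_{\mathcal B}(-\Delta V)\,Q(U).$$
As $t\to\infty$, we have $U\to\infty$ at each point of $\mathcal B$, uniformly in $\tau$, while $-\Delta V/t$ is a fixed positive function. For large $t$, the last integral is therefore negative when $\tau=3$ and positive when $\tau=5$. By continuity it vanishes for some $\tau$.

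Finally, let $\Omega$ be a bounded union of disjoint open balls $\mathcal B_n$. On $\mathcal B_n$, choose $t$ large and then $\tau$ so that $\kappa\le1$, $\|U\|_2\ge n$ and $f(U)=0$. The resulting $j$ satisfies (1.1)–(1.6) on $\Omega$, and $g$ satisfies (2.1)–(2.4). The function $u_n$ equal to $U$ on $\mathcal B_n$ and to $0$ elsewhere has the required properties. □
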